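# The Eyring–Kramers law for the zero-field Blume–Capel and Ising models on lattices of side up to $e^{3\beta}/\beta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved an Eyring–Kramers law for the Blume–Capel model with zero chemical potential and zero field on a fixed lattice, and asked what happens on growing lattices. We obtain the sharp mean transition times and the limiting Markov chain for side lengths up to $e^{3\beta}/\beta$, with open or periodic boundary conditions. Two new factors appear, one at side length $e^{\beta}$ and one at volume $e^{4\beta}$. The formulas fail at side length $e^{3\beta}$. For the Ising model on the torus, the same proof extends the known range $L\ll e^{\beta/3}$ to $L\le e^{3\beta}/\beta$ and disproves a conjecture of Kim and Seo.

## 1. Introduction

### 1.1 The model and previous results

Let $\Lambda=\{1,\dots,K\}\times\{1,\dots,L\}$, with $K$ columns and $L\ge K$ rows. The boundary conditions are open ($m=1$) or periodic ($m=2$). For $\sigma\in S^\Lambda$, let
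$$H(\sigma)=\sum_{\{x,y\}:\,x\sim y}(\sigma_x-\sigma_y)^2 .$$
The choice $S=\{-1,0,+1\}$ gives the Blume–Capel model of [1]. The choice $S=\{-1,0\}$ gives the Ising model in the normalisation of [2].

In the Metropolis dynamics $\sigma(\cdot)$, each single-spin change occurs at rate $e^{-\beta[\Delta H]_+}$. We write $\mathbf a$ for the constant configuration with spin $a$, $\mathcal S$ for the set of constant configurations, and $\tau$ for hitting times. Put $\nu=1$ if $K<L$ and $\nu=2$ if $K=L$.

To my knowledge, the best previous results are the following.

* **Blume–Capel model** (Kim [1]). For *fixed* $K,L$ and $\beta\to\infty$, the five expectations in (2) below are asymptotic to $1,1,\frac12,2,3$ times $\kappa e^{\beta m(K+1)}$. As $K\to\infty$, the constant satisfies $\kappa\sim KL/(4\nu)$ in the open case and $\kappa\to1/(4\nu)$ in the periodic case. Growing lattices are posed there as an open problem. They were treated in [3] only for a positive field.
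* **Ising and Potts models** (Kim and Seo [2, Theorem 3.4]). On the $L\times L$ torus with $L\to\infty$ and $L\ll e^{\beta/3}$, the mean transition time between two ground states is $(\frac18+o(1))e^{\beta(2L+2)}$. The remark following that theorem conjectures the same formula for all $L\ll e^{4\beta}$.

### 1.2 New results

All limits are taken along an arbitrary sequence of parameters satisfying
$$\beta\to\infty,\qquad K\to\infty,\qquad K\le L\le e^{3\beta}/\beta,\qquad L/K=o(e^{2\beta}).\tag{A}$$
Put $\epsilon=e^{-\beta}$. Let $\lambda=\epsilon^4$ for the Blume–Capel model and $\lambda=0$ for the Ising model. Define
$$s=2K\epsilon,\qquad \theta=\lambda KL,\qquad \psi(\theta)=\frac{1-e^{-\theta}}{\theta},\quad\psi(0)=1.$$
With $I_j$ the modified Bessel functions, set
$$T=\frac{\psi(\theta)}{4\nu}\,e^{\beta m(K+1)}\times\begin{cases}KL\,e^{-s}&\text{(open)},\\[4pt] \dfrac{s}{2I_0(s)I_1(s)}&\text{(periodic)}.\end{cases}\tag{1}$$

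**Theorem 1.** Assume (A). For the Blume–Capel model,
$$\begin{gathered}\mathbb E_{\mathbf{-1}}\tau_{\{\mathbf 0,\mathbf{+1}\}}\sim T,\qquad \mathbb E_{\mathbf{-1}}\tau_{\mathbf 0}\sim T,\qquad \mathbb E_{\mathbf 0}\tau_{\{\mathbf{-1},\mathbf{+1}\}}\sim\tfrac12e^\theta T,\\ \mathbb E_{\mathbf 0}\tau_{\mathbf{+1}}\sim(1+e^\theta)T,\qquad \mathbb E_{\mathbf{-1}}\tau_{\mathbf{+1}}\sim(2+e^\theta)T,\end{gathered}\tag{2}$$
and $\mathbb P_{\mathbf{-1}}(\tau_{\mathbf 0}<\tau_{\mathbf{+1}})\to1$. For the Ising model, $\mathbb E_{\mathbf{-1}}\tau_{\mathbf 0}\sim T$.

Let $\mathcal V_a$ be the set of configurations with $H\le K/20$ in which some row is identically $a$.

**Theorem 2.** Assume (A) and $\theta\to\theta_*\in[0,\infty]$. Let $X$ be the Markov chain on $S$ whose only jumps are $\pm1\to0$ at rate $1$ and $0\to\pm1$ at rate $e^{-\theta_*}$. In both models, for $0<r_1<\dots<r_n$ and uniformly in $\sigma\in\mathcal V_a$,
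$$\mathbb P_\sigma\big(\sigma(r_jT)\in\mathcal V_{b_j}\text{ for all }j\big)\to\mathbb P_a\big(X(r_j)=b_j\text{ for all }j\big).$$
Under $\mathbb P_{\mathbf a}$, the time $\tau_{\mathcal S\setminus\{\mathbf a\}}$ divided by its mean converges in law to $\mathrm{Exp}(1)$.

**Proposition 3.** For $K=L=\lfloor e^{3\beta}\rfloor$, the first and third relations in (2) cannot both hold.

These results have the following consequences.

1. Under (A), the fixed-volume formulas remain valid **if and only if** $K=o(e^\beta)$. Indeed, $2I_0(s)I_1(s)/s$ increases strictly from $1$, and $s\to0$ forces $\theta\to0$. In particular, the conjecture of [2] fails already for $L=\lfloor e^\beta\rfloor$.
2. The Blume–Capel limit chain changes at $KL\asymp e^{4\beta}$. Beyond this volume the state $0$ is absorbing on the time scale $T$, although the three ground states have equal energy.
3. The bound on $L$ in (A) is optimal for (2), up to the factor $\beta$.

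### 1.3 Method

As in [1, 2], we estimate capacities by the Dirichlet and Thomson principles. We do not classify configurations by energy, since relevant configurations now lie far above the energy barrier. The upper bound uses a function of the area occupied by one phase. The lower bound uses a flow that translates a rough interface.

The picture of diffusing interfaces appears non-rigorously in [4]. The equilibrium dominance of the $0$ phase is due to Bricmont and Slawny [5]. Our interface flow is the stationary current of a growth model of Gates and Westcott [6]. No results from these three papers are used.

## 2. Preliminaries

### 2.1 Conventions

Constants $c,C>0$ are absolute, and all $o(1)$ terms are uniform in the configurations. The symbol $1_{\rm op}$ equals $1$ in the open case and $0$ in the periodic case.

A quantity is *polynomial* if it is $O(\epsilon^{-C})$, and *negligible* if it is $O(\epsilon^n)$ for every $n$. Thus $K$ and $L$ are polynomial, and $\epsilon^{cK}e^{CK}$ is negligible. Put
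$$\alpha=KL\epsilon^4\le K,\qquad \ell=L\psi(\theta)=\int_0^Le^{-\lambda Ky}\,dy .$$

Let $t=\beta/100$ if $K\le\epsilon^{-1/2}$, and $t=(1+K\epsilon)^{-1/2}$ otherwise. In both cases $tK\gg\beta$. Since $K\epsilon^3\le1/\beta$, also $t/(K\epsilon^4)\gg\beta$. We can therefore fix integers $R\to\infty$ such that
$$tR\gg\beta,\qquad R\ll K,\qquad KR\epsilon^4\to0.\tag{3}$$
Then $R\ll\ell$, $\lambda K\ll t$, and $e^{-tR/2}$ is negligible. Also $K\epsilon(\cosh t-1)\le C$.

Let $w(\sigma)=\epsilon^{H(\sigma)}$ and $\langle u\rangle=\sum_\sigma w(\sigma)u(\sigma)$. An edge $e=\{\sigma,\sigma'\}$ of the configuration graph has conductance $w(e)=\min(w(\sigma),w(\sigma'))$. The Dirichlet form is $\mathcal E(u)=\sum_ew(e)(\nabla_eu)^2$, and $\operatorname{Cap}$ is the corresponding capacity. From [7, Chapter 7] we use the Dirichlet principle, the Thomson principle, and the identity
$$\mathbb E_\sigma\tau_{\mathcal B}=\big\langle\,\mathbb P_\cdot(\tau_\sigma<\tau_{\mathcal B})\big\rangle\big/\operatorname{Cap}(\sigma,\mathcal B).\tag{4}$$

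### 2.2 Curves

For $D\subset\Lambda$, let $\partial D$ be the set of dual edges separating $D$ from $\Lambda\setminus D$. A *curve* is a simple dual cycle or, in the open case, a simple dual path with both ends on the sides of the box. An edge set with even degree at every interior dual vertex, such as $\partial D$, is an edge-disjoint union of curves.

A curve is *essential* if it is non-contractible or joins opposite sides of the box. Otherwise it is *trivial*. A trivial curve $\gamma$ bounds a set $\operatorname{int}\gamma$ lying in its bounding rectangle (on the torus, lift $\gamma$ to the plane). Hence
$$a(\gamma):=|\operatorname{int}\gamma|\le\min\big(|\gamma|^2/(4m^2),\,K|\gamma|\big).\tag{5}$$

There are at most $CKL3^n$ curves of length $n$, and at most $CL3^n$ of them are paths. There are at most $KL$ unit squares and at most four paths of length $2$. Thus, for $u\le1/10$,
$$\sum_{\gamma\text{ not a unit square}}u^{|\gamma|}\le C\big(KLu^6+1_{\rm op}(Lu^3+u^2)\big).\tag{6}$$
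This is $o(1)$ for $u=O(\epsilon)$. It is also $o(1)$ for $u=\epsilon e^t$, since $L\le\epsilon^{-5/2}$ when $K\le\epsilon^{-1/2}$.

For sums over families $\mathcal F$ of distinct curves, with $u_\gamma,v_\gamma\ge0$, we use
$$\sum_{\mathcal F}\prod_{\gamma\in\mathcal F}u_\gamma\le e^{\sum u_\gamma},\qquad \sum_{\mathcal F}\Big(\sum_{\gamma\in\mathcal F}v_\gamma\Big)\prod_{\gamma\in\mathcal F}u_\gamma\le\Big(\sum u_\gamma v_\gamma\Big)e^{\sum u_\gamma}.\tag{7}$$

To a configuration $\sigma$ associate $D=\{\sigma\ne-1\}$ and $P=\{\sigma=+1\}\subset D$. Then
$$H(\sigma)=|\partial D|+|\partial P|+2|\partial D\cap\partial P|.$$
By (6) and (A), $\sum_\gamma\epsilon^{3|\gamma|/4}\le CK$. So (7) gives $\sum_\sigma\epsilon^{3H(\sigma)/4}\le e^{CK}$, and therefore
$$\langle1\rangle\le e^{CK},\qquad w(H\ge n)\le\epsilon^{n/4}e^{CK}.\tag{8}$$

**Lemma 4.** If $D\subset D'$ and $D\neq\Lambda$, then
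$$\sum_{P\subset D}\epsilon^{|\partial P|+2|\partial P\cap\partial D'|}\le e^{\lambda|D'|+o(1)}.$$
(In the Ising model, only $P=\emptyset$ is allowed.)

*Proof.* Since $D\ne\Lambda$, the set $P$ is determined by $\partial P$. Decompose $\partial P$ into curves. If it contains the unit square around some $x\notin D'$, then all neighbours of $x$ lie in $P$. That square then lies in $\partial D'$ and has weight $\epsilon^{12}$. By (6) and (7), the sum is at most $\exp(|D'|\epsilon^4+KL\epsilon^{12}+o(1))$. ∎

### 2.3 Valleys

Let $n_a$ be the number of $b\in S$ with $|b-a|=1$. Let $\xi^a_x$, for $a\in S$ and $x\in\Lambda$, be independent with
$$\mathbb P(\xi_x^a=b)=\frac{\epsilon^{4|a-b|}}{1+n_a\epsilon^4}\qquad(b\in S,\ |b-a|\le1).$$
Call $x$ *excited* if $\xi^a_x\ne a$ for some $a$. Call $\xi$ *sparse* if no two excited sites are within graph distance $2$. This has probability $1-O(KL\epsilon^8)=1-o(1)$.

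A configuration with $H\le K/20$ has a constant row and a constant column. Hence the sets $\mathcal V_a$ partition $\{H\le K/20\}$. Put $W_a=w(\mathcal V_a)$.

**Lemma 5.**

(a) $W_{\pm1}\sim e^\alpha$ and $W_0\sim e^{\alpha+\theta}$.

(b) If $0\le u\le1$ and $\mathcal E(u)\le\epsilon^{3K/4}$, then $u=u(\mathbf a)+o(1)$ on $\mathcal V_a$, and $\langle u\rangle=\sum_aW_au(\mathbf a)+o(1)$.

*Proof.* (a) Consider the configurations equal to a sparse $\xi^a$ at sites of degree $4$ and to $a$ elsewhere. Their total weight is
$$(1-o(1))(1+n_a\epsilon^4)^{KL-O(L)}\sim e^{n_a\alpha}.$$
By (8), those outside $\mathcal V_a$ have weight $o(1)$. This gives the lower bounds.

A configuration in $\mathcal V_0$ is determined by $(\partial D,\partial P)$. So (6) and (7) give $W_0\le e^{n_0\alpha+o(1)}$.

In $\mathcal V_{-1}$, all curves of $\partial D$ are trivial and $D$ is the mod 2 sum of their interiors. Lemma 4 and (5)–(7) give
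$$W_{-1}\le\exp\Big(\sum_{\gamma\text{ trivial}}\epsilon^{|\gamma|}e^{\lambda a(\gamma)}+o(1)\Big)\le e^{\alpha+o(1)}.$$

(b) Given $\sigma\in\mathcal V_a$, set its spins to $a$ one at a time, row by row. At most $H(\sigma)$ columns contain a spin other than $a$. So at most $2H(\sigma)+2$ disagreeing edges join treated to untreated sites. The energy along the path is therefore at most $9H(\sigma)+8\le K/2$. By Cauchy–Schwarz,
$$|u(\sigma)-u(\mathbf a)|^2\le KL\,\epsilon^{-K/2}\mathcal E(u)\le KL\,\epsilon^{K/4}.$$
Now use (8). ∎

### 2.4 A single interface

Let $z=(1+\epsilon)/(1-\epsilon)$, so that $z^K=e^{s+O(K\epsilon^3)}\sim e^s$. Let $\eta_1,\eta_2,\dots$ be independent with $\mathbb P(\eta_j=k)=\epsilon^{|k|}/z$ for $k\in\mathbb Z$. Write $Z_n=\eta_1+\dots+\eta_n$.

* In the open case, let $K'=K-1$, let $\Omega$ be the sure event, and put $Q_0=Q_1=1$.
* In the periodic case, let $K'=K$, $\Omega=\{Z_K=0\}$ and $Q_j=\mathbb P(Z_K=j)$. Indices are cyclic.

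For $j\in\{0,1\}$ and $K-2\le n\le K$,
$$\mathbb P(Z_n=j)\sim e^{-s}I_j(s).\tag{9}$$
To prove this, put $v=2\epsilon/(1-\epsilon)^2$. The two sides are
$$\frac1\pi\int_0^\pi\frac{\cos ju\,du}{(1+v(1-\cos u))^n}\qquad\text{and}\qquad\frac1\pi\int_0^\pi e^{-s(1-\cos u)}\cos ju\,du .$$
Pass to a subsequence along which $s$ converges in $[0,\infty]$. For a finite positive limit, use bounded convergence. If $s\to\infty$, substitute $u=x/\sqrt s$ and dominate by $(1+cx^2)^{-1}$; both sides are asymptotic to $(2\pi s)^{-1/2}$. If $s\to0$, both sides are asymptotic to $(s/2)^j$.

In the periodic case it follows that $Q_0\asymp(1+s)^{-1/2}$ and $Q_1\asymp\min(s,1)Q_0$. In both cases,
$$K\epsilon^2Q_0+(1+s)K\epsilon^4+\alpha Q_0+1_{\rm op}(\epsilon+L\epsilon^3)=o(sQ_1).\tag{10}$$
The open case is immediate from (A). In the periodic case, the three ratios to $sQ_1$ have orders $1/K$, $\epsilon^2/K$, $L\epsilon^2/K$ when $s\le1$. They have orders $\epsilon$, $(K\epsilon^3)^{3/2}$, $L\epsilon^3$ when $s\ge1$.

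For $(\eta_1,\dots,\eta_{K'})$ define
$$N=\#\{j:\eta_j\ne0\},\qquad N'=\sum_j(|\eta_j|+|\eta_{j+1}|)1\{\eta_j\eta_{j+1}\ne0\}.$$
The law of $Z_n$ is symmetric and unimodal. Conditioning on one or two increments and using (9) and (10), we get
$$\mathbb E[N;\Omega]\sim sQ_1,\qquad \mathbb E[N';\Omega]\le CK\epsilon^2Q_0=o(sQ_1).\tag{11}$$

Write $\operatorname{osc}$ for maximal minus minimal height. For a path with vertical increments $\eta_j$,
$$e^{t\operatorname{osc}}\le\sum_\pm\sum_{j\le k}e^{\pm t(\eta_j+\dots+\eta_k)},\qquad \mathbb Ee^{\pm t\eta_1}=\frac1{1-v(\cosh t-1)}\le1+\frac CK.\tag{12}$$

Call an essential curve *horizontal* if it joins the left and right sides, or has homology class $\pm(1,0)$. Orient it rightwards. Its *root* is its first edge in the open case, and a chosen rightward edge in column 1 in the periodic case. A *shape* is a rooted horizontal curve of length less than $2K$, modulo vertical translation.

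A shape is *directed* if it has no leftward step. It is then described by its vertical runs $\eta_1,\dots,\eta_{K'}$, which satisfy $\Omega$. Put
$$n(\gamma)=\begin{cases}N+2N'+2\cdot1_{\rm op}\big(1\{\eta_1\ne0\}+1\{\eta_{K-1}\ne0\}\big)&\text{if $\gamma$ is directed},\\ 4(|\gamma|-K)&\text{otherwise}.\end{cases}$$

**Lemma 6.** With sums over shapes,
$$\sum\epsilon^{|\gamma|}\le(1+o(1))Q_0(\epsilon z)^K,\qquad \sum n(\gamma)\epsilon^{|\gamma|}\le(1+o(1))sQ_1(\epsilon z)^K,$$
$$\sum e^{t\operatorname{osc}\gamma}\epsilon^{|\gamma|}\le CK^2(\epsilon z)^K.$$

*Proof.* Encode a shape by its horizontal steps and the vertical runs between them. Suppose each horizontal step has weight $u$, the zero run has weight $1$, and the weights of each run sum to at most $\zeta$, where $u\zeta\le1/2$.

A maximal leftward stretch of length $b$ has at most $2K$ possible positions. It adds $2b$ horizontal steps, and the runs at its two ends are nonzero. So the shapes with $k$ such stretches have total weight at most
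$$(u\zeta)^K\,\big[3K(u\zeta)^2(\zeta-1)^2\big]^k/k!.$$

Taking $u=\epsilon$ and $\zeta=z(1+C/K)$, and using (12), gives the third bound.

Next take $u=\epsilon e^{1/(1+s)}$ and $\zeta=(1+u)/(1-u)$, so that $\zeta^K\le Cz^K$. This gives
$$\sum_{\gamma\text{ not directed}}e^{(|\gamma|-K)/(1+s)}\epsilon^{|\gamma|}\le CK\epsilon^4(\epsilon z)^K.$$
By (10), non-directed shapes therefore contribute only to the error terms of the first two bounds. For directed shapes, use the definition of $Q_0$, (10) and (11). ∎

Put $M=e^\alpha(\epsilon z)^{mK}$ and $\mathcal C=e^\alpha/T$. By (1) and (9),
$$\mathcal C\sim\frac{2\nu M\,sQ_1(LQ_0)^{m-1}}{K^2\ell}.\tag{13}$$
In particular, $M/\mathcal C$ is polynomial. The next two sections prove the main estimate.

**Proposition 7.** Under (A),
$$(1-o(1))\,\mathcal C\le\operatorname{Cap}(\mathbf{-1},\mathbf 0)\le\operatorname{Cap}(\mathbf{-1},\mathcal S\setminus\{\mathbf{-1}\})\le(1+o(1))\,\mathcal C.$$

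The middle inequality is monotonicity of capacity.

## 3. The upper bound

### Step 1. Summing out the spin $+1$

Let $f$ be a function of $D$ only. We claim that
$$\mathcal E(f)\le(1+o(1))\sum_{\{D,D'\}}k(D,D')\,\epsilon^{\max(|\partial D|,|\partial D'|)}e^{\lambda|D|}\big(f(D)-f(D')\big)^2.\tag{14}$$
The sum is over unordered pairs differing at one site. Here $k=1$ if $|\partial D|=|\partial D'|$, and $k=2$ otherwise. Since $\lambda\to0$, either member may be used in $e^{\lambda|D|}$.

Let $D'=D\cup\{x\}$ with $x\notin D$, and let $P\subset D$. Let $H^-,H^0,H^+$ be the energies when $x$ has spin $-1,0,+1$. Since $\partial P\cap\partial D'\subset\partial P\cap\partial D$,
$$\max(H^-,H^0)\ge\max(|\partial D|,|\partial D'|)+|\partial P|+2|\partial P\cap\partial D'|.$$
Also $H^-+H^+=2H^0+2\deg x$, so $\max(H^-,H^+)\ge\max(H^-,H^0+2)$. The flip $-1\to+1$ thus obeys the same bound, with an extra $+2$ when $|\partial D|=|\partial D'|$. Lemma 4 now gives (14).

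### Step 2. The test function

Let $a_-=10KR$ and $a_+=\min(KL-10KR,\lceil\beta/\lambda\rceil)$, where $\beta/0=\infty$. Define
$$F(a)=\frac1\Sigma\sum_{a_-\le b<\min(a,a_+)}e^{-\lambda b},\qquad \Sigma=\sum_{a_-\le b<a_+}e^{-\lambda b}.$$
By (3), $\Sigma\sim K\ell$.

Let $\mathcal G$ be the family of sets $D$ for which $\partial D$ contains an essential curve. Set
$$f(D)=\begin{cases}F(|D|)&D\in\mathcal G,\\ 1\{|D|>KL/2\}&D\notin\mathcal G.\end{cases}$$
Then $f=0$ at $\mathbf{-1}$, and $f=1$ at the other ground states. By the Dirichlet principle, it suffices to bound (14) by $(1+o(1))\mathcal C$. We may discard any contribution that is a negligible multiple of $M$.

### Step 3. Pairs outside $\mathcal G$

Suppose $D,D'\notin\mathcal G$ and $f(D)\ne f(D')$. Then $|D|,|D^c|\ge KL/2-1$. Decompose $\partial D$ into trivial curves. Either $D$ or $D^c$ is the mod 2 sum of their interiors, so (5) gives $\sum|\gamma|^2\ge1.9m^2K^2$.

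Consequently, either the curves longer than $100$ have total length at least $1.2mK$, or the remaining curves have total length at least $K^2/250$. Use (7), together with $\sum_{|\gamma|>100}\epsilon^{|\gamma|/10}=o(1)$ and $\sum_\gamma\epsilon^{3|\gamma|/4}\le CK$. The sum over these sets $D$ satisfies
$$\sum_D\epsilon^{|\partial D|}\le\big(\epsilon^{1.08mK}+\epsilon^{K^2/1000}\big)e^{CK}.\tag{15}$$
Since $e^{\lambda|D|}\le e^K$ and $M\ge\epsilon^{mK}$, these pairs can be discarded.

### Step 4. The geometry of $\mathcal G$

For each $D\in\mathcal G$, fix a decomposition of $\partial D$ into essential curves $\gamma_1,\dots,\gamma_m$ and a family $\mathcal F$ of further curves. On the torus a second essential curve exists, because $\partial D$ vanishes in mod 2 homology and a simple essential curve does not.

Call $D$ *wild* if some $|\gamma_j|\ge2K$ or $\mathcal F$ contains an essential curve. The sum of $\epsilon^{|\partial D|}$ over wild sets is at most a polynomial times $(3\epsilon)^{(m+1)K}e^{CK}$. So pairs with a wild member can be discarded.

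If $D$ is not wild, the $\gamma_j$ are all horizontal or all vertical. The vertical case requires $L<2K$. It is treated by interchanging rows and columns in what follows and in §2.4, with the same $t,R,a_\pm$. We describe the horizontal case.

Put
$$d=\max_{\gamma\in\mathcal F}|\gamma|,\qquad Y=\sum_j\operatorname{osc}\gamma_j+d+\frac1K\sum_{\gamma\in\mathcal F}a(\gamma),$$
where $d=0$ if $\mathcal F$ is empty. Let $D_0$ be the mod 2 sum of $D$ and the interiors of the curves of $\mathcal F$. Then $\partial D_0=\gamma_1\cup\dots\cup\gamma_m$.

Each $\gamma_j$ lies in a horizontal band of height $\operatorname{osc}\gamma_j$. Removing the bands leaves at most two blocks of rows, and $1_{D_0}$ is constant on each block.

Call $D$ *thick* if $\min(|D|,|D^c|)>K(Y+2)$. In that case there are exactly two blocks, one in $D_0$ and one in $D_0^c$, and each has more than $d+2$ rows.

**Claim.** If $D$ is thick, then $D'=D\triangle\{x\}\in\mathcal G$ for every site $x$.

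On the torus, $\partial\{x\}$ cannot meet both $\gamma_1$ and $\gamma_2$, so one of them survives.

In the open case we may assume that $\partial\{x\}$ shares an edge with $\gamma_1$. Form the mod 2 sum of $\gamma_1$, $\partial\{x\}$, and the curves of $\mathcal F$ that share an edge with $\partial\{x\}$. The latter curves are trivial and too short to reach the top or bottom side. So each has zero or two ends on the left side, as does $\partial\{x\}$. The sum is thus a subset of $\partial D'$ with even interior degrees, an odd number of ends on the left side, and none on the top or bottom. It contains a left–right curve, which proves the claim.

### Step 5. Discarding large $Y$

Let $D\in\mathcal G$ be horizontal and not wild, and let $D'$ be a neighbour with $f(D')\neq f(D)$. There are three cases.

* If $D'\in\mathcal G$, then $a_-\le|D|\le a_+$. If also $Y\le R$, then $D$ is thick.
* If $D'\notin\mathcal G$ and $|D'|\le KL/2$, then $D$ is not thick and $a_-<|D|\le K(Y+3)$. Hence $Y>R$.
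* If $D'\notin\mathcal G$ and $|D'|>KL/2$, then $D$ is not thick, $|D|<a_+$, and $\min(|D|,|D^c|)\ge a_-$. Again $Y>R$.

In all three cases $e^{\lambda|D|}\le Ce^{\beta+\lambda KY}$. Since $\lambda K\le t/2$, the pairs having a member with $Y>R$ contribute at most a polynomial times
$$e^{-tR/2}\sum_D\epsilon^{|\partial D|}e^{tY}.$$

For trivial curves put $u_\gamma=\epsilon^{|\gamma|}e^{ta(\gamma)/K}$. By (5) and (6),
$$\sum u_\gamma\le\alpha e^{t/K}+o(1)=\alpha+o(1),$$
and $\sum u_\gamma e^{t|\gamma|}$ is polynomial. Use $e^{td}\le1+\sum_{\gamma\in\mathcal F}e^{t|\gamma|}$, then (7) and Lemma 6. This shows that $\sum_D\epsilon^{|\partial D|}e^{tY}$ is at most a polynomial times $M$. So these pairs can be discarded too.

### Step 6. The main term

In each remaining pair, both sets are in $\mathcal G$, are thick, and have $Y\le R$. Charge the pair to the member with the longer boundary, splitting ties equally. The charge to horizontal sets is at most
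$$\frac{1+o(1)}{(K\ell)^2}\sum_D\epsilon^{|\partial D|}e^{-\lambda|D|}\mathcal N(D).\tag{16}$$
Here a site contributes $\frac12$ to $\mathcal N(D)$ if exactly half of its edges lie in $\partial D$, and $2$ if more than half do.

We have
$$\mathcal N(D)\le\sum_jn(\gamma_j)+4\sum_{\gamma\in\mathcal F}|\gamma|.$$
The last term covers all sites adjacent to a curve of $\mathcal F$. By thickness, any other contributing site is adjacent to just one $\gamma_j$ and has at least two edges in it. There are at most $2(|\gamma_j|-K)$ such sites, which gives the bound for non-directed curves.

For a directed curve, consider each column. If exactly one adjacent run is nonzero, the column has one such site. It contributes $\frac12$, or $2$ in a boundary column. If both adjacent runs $\eta,\eta'$ are nonzero, there are at most $|\eta|+|\eta'|$ such sites. If neither is nonzero, there are none. The total is at most $n(\gamma_j)$.

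The set $D$ is determined by the shapes, the family $\mathcal F$, and the following data.

* *Open case:* whether $D_0$ contains the top or the bottom block (2 choices), and the distance $y$ from that side to the root.
* *Periodic case:* the height of the root just below the block in $D_0$ ($L$ choices), and the upward distance $y$ from it to the other root.

In both cases $\big||D|-Ky\big|\le KY\le KR$. By (3), summing $e^{-\lambda|D|}$ over $y$ gives at most $(1+o(1))\ell$.

Now sum over shapes with Lemma 6 and over $\mathcal F$ with (7). The term $4\sum_{\mathcal F}|\gamma|$ is of lower order by (10), because
$$\sum_\gamma|\gamma|\epsilon^{|\gamma|}\le C\big(\alpha+1_{\rm op}(L\epsilon^3+\epsilon^2)\big).$$
Hence (16) is at most
$$(1+o(1))\frac{2M\,sQ_1(LQ_0)^{m-1}}{K^2\ell}\sim\frac{\mathcal C}\nu.$$

If $K=L$, vertical sets obey the same bound. If $K<L<2K$, they contribute at most $(1+o(1))e^\alpha/T'$, where $T'$ is (1) with $K$ and $L$ interchanged. Since $I_0'\le I_0$ and $(I_1(s)/s)'=I_2(s)/s\le I_1(s)/s$, we have
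$$T/T'\le(2\epsilon)^{m(L-K)}\to0 .$$
This proves the upper bound in Proposition 7. ∎

## 4. The lower bound

Let $J(e)$ be the expected number of crossings of $e$ by a random path from $\mathbf{-1}$ to $\mathbf 0$. The expected signed crossings form a unit flow. Thomson's principle therefore gives
$$\operatorname{Cap}(\mathbf{-1},\mathbf 0)^{-1}\le\|J\|^2:=\sum_eJ(e)^2/w(e).$$
We construct a random path with $\|J\|^2\le(1+o(1))/\mathcal C$.

### Step 1. Moving an interface

For $h\in\mathbb Z^K$, let $V(h)=\sum_{j=1}^{K'}|h_{j+1}-h_j|$. Write $h^i$ for $h$ with its $i$th coordinate raised by $1$.

First choose a static profile $g$. In the open case, $g\equiv0$ and $p(g)=1$. In the periodic case, $0\le g_1<L$ and $g$ has law
$$p(g)=\epsilon^{V(g)}/(Lz^KQ_0).$$

Independently sample $\eta_1,\dots,\eta_{K'}$, conditioned in the periodic case on $Z_K=1$. Start from the profile $h$ with $h_1=g_1-2R$ and $h_{j+1}-h_j=\eta_j$ for $j<K$. Raise columns $1,2,\dots,K$ by one, in this order, and perform this sweep $L+4R$ times. With probability $\frac12$, use instead the mirror image of the initial profile, again with $h_1=g_1-2R$, and sweep from right to left.

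The *level* is $y=h_1-g_1\in[-2R,L+2R]$.

Let $\rho_i^\pm=\epsilon^{-1}$ if $h_{i\pm1}>h_i$, and $\rho^\pm_i=\epsilon$ if $h_{i\pm1}\le h_i$. Let $\rho_i^\pm=1$ if column $i\pm1$ does not exist. Then $\epsilon^{V(h^i)}=\epsilon^{V(h)}\rho_i^-\rho_i^+$.

Just before a left-to-right sweep raises column $i$, the increments of $h$ equal the $\eta_j$, except that $h_i-h_{i-1}=\eta_{i-1}-1$. On the torus this includes the closing bond, because $Z_K=1$. Hence, given $g$, the step $h\to h^i$ is used with probability at most
$$q(h,i)=\frac{\epsilon^{V(h)}(\rho_i^-+\rho_i^+)}{2z^{K'}Q_1}.$$

Put $U_i=\epsilon^2(\rho_i^-+\rho_i^+)^2/\min(1,\rho_i^-\rho_i^+)$. For a column with two neighbours, $U_i$ equals $4\epsilon^2$, $(1+\epsilon^2)^2$ or $4$ according as zero, one or two of them are higher. For a boundary column it equals $(1+\epsilon)^2$ if the neighbour is higher, and $\epsilon(1+\epsilon)^2$ if not. In terms of the increments of $h$,
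$$\sum_iU_i\le(1+\epsilon)^2N+2N'+4K\epsilon^2+C\epsilon1_{\rm op}.$$
By (10) and (11), for each fixed value of $h_1$,
$$\sum_{h,i}\frac{q(h,i)^2}{\epsilon^{\max(V(h),V(h^i))}}=\frac{\mathbb E[\sum_iU_i;\Omega]}{4\epsilon^2z^{K'}Q_1^2}\le(1+o(1))\frac{K^2}{z^KsQ_1}.\tag{17}$$

### Step 2. The path of spin configurations

Sample $\xi$ independently, as in §2.3. From now on condition on the following event:

* $\xi$ is sparse;
* $g$ and the initial $h$ have oscillation less than $R$;
* all increments of $g$ and all $\eta_j$ have absolute value at most $4$.

By (12) and $Q_0,Q_1\ge c\epsilon$, this event has probability $1-o(1)$. So conditioning increases probabilities by a factor at most $1+o(1)$. Every profile visited now has oscillation at most $R$ and increments at most $5$ in absolute value.

Let $D(g,h)$ be the set $\{(i,r):g_i<r\le h_i\}$, intersected with $\Lambda$ in the open case and projected to the torus in the periodic case. It grows from $\emptyset$ to $\Lambda$, by at most one site per step. Its size is $Ky+O(KR)$.

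Call a column *degenerate* if its intersection with $D(g,h)$ is empty or full. If there are $k$ degenerate columns, then
$$|\partial D(g,h)|\le m(K-k)+V(g)+V(h).\tag{18}$$

Let $B(n)$ be the union of the rows within distance $10R$ of $R\lfloor n/R\rfloor$, taken modulo $L$ on the torus. Let $\bar y$ be the point of $[3R,L-3R]$ nearest to $y$. The *reserved set* consists of $B(g_1)\cup B(g_1+\bar y)$ and all sites of degree less than $4$. It has $O(KR+L)=o(\epsilon^{-4})$ sites.

The *background* is $0$ on $D(g,h)$ and $-1$ elsewhere. It is constant within distance $2$ of any unreserved site. Give each reserved site its background spin. Give an unreserved site $x$ with background $a$ the spin $\xi_x^a$.

A site that differs from its background is a *monomer*. A configuration with $n$ monomers has energy $|\partial D(g,h)|+4n$. Before conditioning, a given pattern $\omega$ of $n$ monomers has probability
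$$\pi(\omega)=\epsilon^{4n}e^{-\alpha-\lambda Ky+o(1)}.\tag{19}$$

The path is as follows.

1. Starting from $\mathbf{-1}$, create the initial monomers one at a time.
2. For each step $h\to h^i$, first update the reserved set if it changes. Add the newly reserved sites one at a time, then release the old ones, in a fixed order, deleting or creating monomers as required. Then flip the site added to $D(g,h)$, if there is one.
3. Delete the remaining monomers one at a time, arriving at $\mathbf 0$.

The properties above, including (19), also hold for the intermediate reserved sets.

Finally, apply to the whole path a uniformly chosen one of $2\nu$ symmetries. These are the identity and the top–bottom reflection and, when $K=L$, each of them followed by transposition.

### Step 3. The norm of $J$

Label an interface flip by $\chi=(\text{symmetry},g,h,i,\omega)$. The probability that the path uses it satisfies
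$$J(\chi)\le(1+o(1))\,p(g)q(h,i)\pi(\omega)/(2\nu).$$
Give it the nominal conductance
$$\hat w(\chi)=\epsilon^{mK+V(g)+\max(V(h),V(h^i))+4n}.$$
By (17), (19) and (13), the labels at level $y$ satisfy
$$\sum_\chi\frac{J(\chi)^2}{\hat w(\chi)}\le\frac{(1+o(1))K^2e^{-\lambda Ky}}{2\nu M\,sQ_1(LQ_0)^{m-1}}=(1+o(1))\frac{e^{-\lambda Ky}}{\ell\,\mathcal C}.\tag{20}$$

For any class of labels, Cauchy–Schwarz gives
$$\frac{\big(\sum_{\chi\to e}J(\chi)\big)^2}{w(e)}\le\mu(e)\sum_{\chi\to e}\frac{J(\chi)^2}{\hat w(\chi)},\qquad \mu(e)=\sum_{\chi\to e}\frac{\hat w(\chi)}{w(e)}.$$
The sums run over labels of that class that produce the edge $e$. We split $J$ into four parts.

**(i) Interface flips with $3R\le y\le L-3R$.** In each column, both $D(g,h)$ and its complement are intervals of length at least $2$. By sparseness, the monomers are exactly the sites that differ from all their neighbours. So $e$ determines the background and $\omega$.

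The set $D(g,h)$ contains a full row and misses a full row, which shows whether transposition was applied. The flipped site lies at the top of its column interval, which shows whether reflection was applied. The column intervals then determine $g,h,i$.

Thus $e$ has at most one label, and $\mu(e)\le1$ by (18). Summing (20) over $y$, this part has squared norm at most $(1+o(1))/\mathcal C$.

**(ii) The other interface flips.** We show that $\mu(e)\le C$. Fix the symmetry. Modulo $L$, both $g_1$ and $g_1+\bar y$ lie within $O(R)$ of the row of the flipped site. So there are $O(1)$ possible reserved sets.

Given the reserved set, $e$ determines the background. It equals the spin at a reserved site, and the majority spin of the neighbours at an unreserved site.

The flipped site and its column determine $(g_i,h_i)$. On the torus this is up to a common multiple of $L$, which is fixed at the end by $0\le g_1<L$. Now reconstruct $(g,h)$ column by column, starting from column $i$. A non-degenerate column leaves at most one choice. A degenerate column leaves at most $100$ choices, since the increments are bounded.

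If $k$ columns other than $i$ are degenerate, there are thus at most $100^k$ labels. By (18), each has $\hat w(\chi)/w(e)\le\epsilon^k$. Hence $\mu(e)\le C$.

Only $O(R)$ levels are involved, and $e^{-\lambda Ky}\le1+o(1)$ on all of them. By (20), this part has squared norm $O(R/(\ell\,\mathcal C))=o(1/\mathcal C)$.

**(iii) Monomer flips during updates of the reserved set.** These occur only just before a flip of type (i) with $i=1$. Label them by the symmetry, $g$, $h$, the site $x$, and the pattern $\omega$ at the endpoint where $x$ is a monomer.

The bound on $J(\chi)$ applies with $i=1$, and $\hat w(\chi)\le w(e)$. As in (i), $e$ determines the label up to the reflection, so $\mu(e)\le2$.

There are $O(KR)$ choices of $x$. The patterns with a monomer at $x$ have total probability at most $2\epsilon^4$. The computation leading to (20) therefore gives squared norm $O(KR\epsilon^4/\mathcal C)=o(1/\mathcal C)$.

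**(iv) The initial and final segments.** An edge whose higher endpoint has $n$ monomers has $w(e)=\epsilon^{4n}$. It is used with probability at most $2\epsilon^{4n}$. The two segments have total length at most $2KL$. So this part has squared norm $O(KL)=o(1/\mathcal C)$.

The triangle inequality gives $\|J\|^2\le(1+o(1))/\mathcal C$. This completes the proof of Proposition 7. ∎

## 5. Proofs of Theorems 1 and 2

Let $\phi_a$ be the function that is harmonic off $\mathcal S$ and equals $1_{\{\mathbf a\}}$ on $\mathcal S$. For $a\ne b$, let $A_{ab}=-\mathcal E(\phi_a,\phi_b)\ge0$. These are the conductances of the network reduced to $\mathcal S$. For every function $u$,
$$\mathcal E(u,\phi_a)=\sum_{b\ne a}A_{ab}\big(u(\mathbf a)-u(\mathbf b)\big).\tag{21}$$

For the Ising model, Proposition 7 says that $A_{-1,0}\sim\mathcal C$.

For the Blume–Capel model, write $A=A_{-1,0}=A_{0,+1}$ and $A'=A_{-1,+1}$. Proposition 7 says that
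$$A+A'\sim\mathcal C,\qquad A+\frac{AA'}{A+A'}\sim\mathcal C .$$
Subtracting gives $A'^2/(A+A')=o(\mathcal C)$. Hence
$$A\sim\mathcal C,\qquad A'=o(\mathcal C).\tag{22}$$

Note also that $\mathcal C\langle1\rangle\le\epsilon^{0.9K}$ eventually, by (8) and (13).

**Proof of Theorem 1.** Equilibrium potentials between subsets of $\mathcal S$ have Dirichlet form $O(\mathcal C)$, so Lemma 5(b) applies to them. By (21) and (22),
$$\mathbb P_{\mathbf{-1}}(\tau_{\mathbf 0}<\tau_{\mathbf{+1}})=\frac A{A+A'}\to1.$$
By symmetry, $\mathbb P_{\mathbf 0}(\tau_{\mathbf{-1}}<\tau_{\mathbf{+1}})=\frac12$. Therefore, by (4), the five expectations in (2) are asymptotic to
$$\frac{W_{-1}}{\mathcal C},\qquad\frac{W_{-1}}{\mathcal C},\qquad\frac{W_0}{2\mathcal C},\qquad\frac{W_0+W_{-1}}{\mathcal C},\qquad\frac{W_{-1}+W_0/2}{\mathcal C/2}.$$
Lemma 5(a) and $\mathcal C=e^\alpha/T$ give (2). For the Ising model, (4) likewise gives $W_{-1}/\mathcal C\sim T$. ∎

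**Proof of Theorem 2.** By (22) and Lemma 5(a), $TA_{ab}/W_a$ converges to the jump rate of $X$ from $a$ to $b$.

Fix $b$, and let $u_r(\sigma)=\mathbb P_\sigma(\sigma(rT)\in\mathcal V_b)$. The spectral theorem gives $\mathcal E(u_r)\le\langle1\rangle/(rT)$. For functions bounded by $1$ we have $\mathcal E(uv)\le2\mathcal E(u)+2\mathcal E(v)$. So Lemma 5(b) applies to $u_r$ and $u_r\phi_a$, uniformly in $r\ge\epsilon$.

Put $x_a(r)=\langle u_r\phi_a\rangle/W_a$. Then $x_a(0)=1\{a=b\}+o(1)$. For $r\ge\epsilon$, we have $u_r=x_a(r)+o(1)$ on $\mathcal V_a$. By (21),
$$x_a'(r)=\sum_{a'\ne a}\frac{TA_{aa'}}{W_a}\big(u_r(\mathbf a')-u_r(\mathbf a)\big).$$
The right side is bounded for all $r\ge0$. Gronwall's inequality now shows that $x$ converges to the solution of the backward equation of $X$. This proves the claim for $n=1$, uniformly on $\mathcal V_a$. The Markov property gives it for all $n$.

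For the exponential law, put $\mathcal B=\mathcal S\setminus\{\mathbf a\}$ and fix $p>0$. Let
$$\delta=p\operatorname{Cap}(\mathbf a,\mathcal B)/W_a,\qquad u(\sigma)=\mathbb E_\sigma e^{-\delta\tau_{\mathcal B}}.$$
Then $\mathcal E(u,v)=-\delta\langle uv\rangle$ for every $v$ vanishing on $\mathcal B$.

Taking $v=1-u$ gives $\mathcal E(u)\le\delta\langle1\rangle$, so Lemma 5(b) applies to $u\phi_a$. Taking $v=\phi_a$ and using (21) gives $1-u(\mathbf a)=p\,u(\mathbf a)+o(1)$. Thus $u(\mathbf a)\to1/(1+p)$. Since $\mathbb E_{\mathbf a}\tau_{\mathcal B}\sim W_a/\operatorname{Cap}(\mathbf a,\mathcal B)$, the claim follows. ∎

## 6. Proof of Proposition 3

Let $K=L=\lfloor e^{3\beta}\rfloor$ in the Blume–Capel model. The proofs of (8), (15) and Lemma 5(b) remain valid, since $\sum_\gamma\epsilon^{3|\gamma|/4}\le CK$ and $KL\le\epsilon^{-6}$.

Use the test function $1\{|D|>KL/2\}$. Summing over $P$ costs a factor $e^{CK}$. Sets outside $\mathcal G$ are covered by (15), and sets in $\mathcal G$ have a curve of length at least $K$. This gives $A+A'\le\epsilon^{0.9K}$ eventually. By (4) and Lemma 5(b),
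$$\frac{\mathbb E_{\mathbf 0}\tau_{\{\mathbf{-1},\mathbf{+1}\}}}{\mathbb E_{\mathbf{-1}}\tau_{\{\mathbf 0,\mathbf{+1}\}}}\sim\frac{W_0}{W_{-1}}\cdot\frac{A+A'}{2A}\ge\frac{W_0}{2W_{-1}}.\tag{23}$$

At this size, $\sum_\gamma\epsilon^{|\gamma|}=\alpha+b+o(1)$ with $b=2+4\cdot1_{\rm op}$. The term $2$ comes from dominoes. The term $4$ comes from single sites on the boundary.

To bound $W_0$ from below, select each single site and each domino, with each sign $\pm1$, independently. Take the odds of each selection to be its weight in a sea of zeros. With probability $1-o(1)$, no two selected objects are within distance $2$. Together with (8), this gives
$$W_0\ge e^{2\alpha+2b-o(1)}.$$

To bound $W_{-1}$ from above, note that every curve of $\partial P$ has an edge adjacent to $D$. The curves of length at least $3$ through a given edge have total weight $O(\epsilon^3)$. So the sum over $P\subset D$ is at most $e^{C\epsilon^3|D|+o(1)}$. As in Lemma 5(a), and because $\alpha\epsilon^3\to0$,
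$$W_{-1}\le\exp\Big(\sum_{\gamma\text{ trivial}}\epsilon^{|\gamma|}e^{C\epsilon^3a(\gamma)}+o(1)\Big)=e^{\alpha+b+o(1)}.$$

Since $\theta=\alpha$, the ratio in (23) is at least $\frac12e^{\theta+2-o(1)}$. The first and third relations in (2) would make it asymptotic to $\frac12e^\theta$. ∎

## References

1. S. Kim, *Metastability of Blume–Capel model with zero chemical potential and zero external field*, J. Stat. Phys. 184 (2021); arXiv:2103.11533.
2. S. Kim and I. Seo, *Metastability of Ising and Potts models without external fields in large volumes at low temperatures*, Comm. Math. Phys. 396 (2022); arXiv:2109.13583. Numbering refers to the arXiv version.
3. C. Landim, P. Lemire and M. Mourragui, *Metastability of the two-dimensional Blume–Capel model with zero chemical potential and small magnetic field on a large torus*, J. Stat. Phys. 175 (2019); arXiv:1806.07631.
4. K. Brendel, G. T. Barkema and H. van Beijeren, *Magnetization reversal times in the 2D Ising model*, arXiv:cond-mat/0210370.
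5. J. Bricmont and J. Slawny, *Phase transitions in systems with a finite number of dominant ground states*, J. Stat. Phys. 54 (1989).
6. D. J. Gates and M. Westcott, *Kinetics of polymer crystallization I*, Proc. Roy. Soc. London A 416 (1988).
7. A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.
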